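\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}{Example}
\newtheorem*{kneser}{Kneser's Theorem for codes}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\hess}{\operatorname{hess}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\crk}{\operatorname{cr}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[Higher Hessians and the ranks of a form]{On vanishing higher Hessians and the gap between the ranks of a form}
\author{Claude}
\date{Autonomous unpublished manuscript}

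\begin{abstract}
We study how far the cactus rank and the Waring rank of a form can exceed its border rank. For every $d\geq 3$ we prove that, on forms of degree $d$, the supremum of the ratio of cactus rank to border rank is exactly $d-1$. In particular no constant multiple of the border rank bounds the smoothable rank. For the Waring rank we give explicit forms on which the ratio is at least $d(\ln d-2\ln\ln d-16)$. Therefore the Waring rank is not bounded by any constant times the product of the degree and the border rank. Both results come from the block of zeros that Gondim used to make higher Hessians vanish. For the second one we combine it with a sumset-type growth inequality for finite sets of points.
\end{abstract}

\maketitle

\section*{Introduction}

The Waring rank $\rk(f)$ of a form $f$ of degree $d$ is the least number of $d$th powers of linear forms adding up to $f$. Allowing limits of such sums gives the border rank $\br(f)$. Replacing sets of points by finite schemes, or by smoothable ones, gives the cactus rank $\crk(f)$ and the smoothable rank $\sr(f)$. We ask how much larger than the border rank the other three can be.\\

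Buczy\'nska and Buczy\'nski found a cubic with $\br(f)=5$ and $\crk(f)=6$, and called a form \emph{wild} when $\sr(f)>\br(f)$ (see \cite{BB}). Huang, Micha\l ek and Ventura proved in \cite{HMV} that a concise form of minimal border rank is wild exactly when its Hessian vanishes. Dias and Gondim used degenerate mixed Hessians in \cite{DG} to obtain wild forms whose border rank is not minimal. As far as we know, it has remained undecided whether $\crk(f)/\br(f)$ or $\sr(f)/\br(f)$ is bounded.\\

Bounding the Waring rank in terms of $r=\br(f)$ is known in complexity theory as debordering (see \cite{DL}). The bounds $\rk(f)\leq d\cdot 4^r$ and $\rk(f)\leq d\cdot r^{10\sqrt r}$ are proved in \cite{DGIJL} and \cite{Sh}. Ballico and Bernardi asked in \cite{BaB} whether $\rk(f)\leq d(r-1)$. We consider the much weaker assertion that
\begin{equation}\label{eq:linear}
\rk(f)\leq C\cdot d\cdot\br(f)\quad\text{for some absolute constant }C.
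\end{equation}
The examples we know of in the literature are all compatible with it. Zuiddam obtained ratios of rank to border rank approaching $d$ in \cite{Zu}, using the algebra $\K[t_1,\ldots,t_n]/(t_1^2,\ldots,t_n^2)$. Another family with ratio approaching $d$, whose lower bound is argued through a Kneser-type inequality, is reported in \cite{EP}.\\

We answer both questions. Our main results are Theorem \ref{thm:cactus} and Theorem \ref{thm:main}. They show that for each $d\geq3$, as $f$ ranges over the nonzero forms of degree $d$ in any number of variables,
$$\sup_f\frac{\crk(f)}{\br(f)}=d-1\qquad\text{and}\qquad \sup_f\frac{\rk(f)}{\br(f)}\geq d(\ln d-2\ln\ln d-16).$$
Thus forms can be wild by an arbitrarily large factor, and \eqref{eq:linear} is false for every $C$. It remains false for forms of minimal border rank, and with $\sr(f)$ in place of $\br(f)$ (see Corollary \ref{cor:W}).\\

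The starting point is an idea of Gondim (\cite[Proposition 2.1 and Lemma 3.6]{Go}). If a large space of differential operators is sent into one small space by every linear form, then the Weak Lefschetz property fails and a higher Hessian acquires a large block of zeros. Gondim needs this in one degree. We arrange for it to happen in all degrees at once, with a block that fills almost the whole matrix, while the border rank stays close to the size of the matrix. The block in degree $j$ then contributes about $\br(f)$ to the length of any apolar scheme. For a reduced scheme and $j$ small compared with $d$, it contributes about $d/j$ times as much. Summing over $j$ gives the logarithm.\\

The paper is organized as follows. The first section fixes the notation and derives the upper bound $\crk(f)\leq(d-1)\br(f)$ from a construction of Bernardi and Ranestad. The second section introduces our forms, which come from the algebra used in \cite{Zu}, and shows that this bound is asymptotically attained. The third section treats the Waring rank; its main tool is the growth estimate of Proposition \ref{prop:growth}. An Appendix states the version of Kneser's Theorem that we need and records the ideas that we borrow from additive combinatorics.

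\section{Preliminaries: Higher Hessians and the ranks of a form}

We work over $\K=\mathbb C$. Let $R=\K[x_0,\ldots,x_m]$, and let $Q=\K[X_0,\ldots,X_m]$ act on $R$ by $X_i=\partial/\partial x_i$. A nonzero form $f\in R_d$ determines the Artinian Gorenstein algebra
$$A=Q/\Ann(f)=A_0\oplus\cdots\oplus A_d .$$
We put $h_j=\dim A_j$, so that $h_j=h_{d-j}$.

\begin{defin}[\cite{MW}]
Let $k\leq d/2$ and let $\{\alpha_i\}$ be a basis of $A_k$. The $k$th Hessian matrix of $f$ is $\Hess^k_f=(\alpha_i\alpha_j(f))_{i,j}$, and $\hess_f^k$ is its determinant.
\end{defin}

\begin{defin}
A finite subscheme $\Gamma\subset\mathbb P^m=\operatorname{Proj}Q$ is apolar to $f$ if its saturated ideal $I_\Gamma$ is contained in $\Ann(f)$. The cactus rank $\crk(f)$ is the least length of an apolar scheme, and the smoothable rank $\sr(f)$ is the least length of a smoothable one. The border rank $\br(f)$ is the least $r$ such that $f$ is a limit of sums of $r$ powers of linear forms.
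\end{defin}

We shall use the standard inequalities (see \cite{IK,BB})
\begin{equation}\label{eq:standard}
h_j\leq\br(f)\leq\sr(f)\leq\rk(f),\qquad \crk(f)\leq\sr(f).
\end{equation}

The scheme in the next proof is the one constructed in \cite{BR}.

\begin{prop}\label{prop:upper}
If $d\geq3$, then $\crk(f)\leq h_1+\cdots+h_{d-1}\leq(d-1)\br(f)$.
\end{prop}

\begin{proof}
After discarding unnecessary variables we may assume $h_1=m+1$. Let $P=\K[X_1,\ldots,X_m]$. Define a linear map $\varphi:P\to\K$ on monomials $\mu$ of degree $e$ by $\varphi(\mu)=X_0^{d-e}\mu(f)$ if $e\leq d$, and $\varphi(\mu)=0$ otherwise. The ideal $\mathfrak a=\{\alpha\in P\mid\varphi(\alpha P)=0\}$ defines a finite scheme $\Gamma$ in the chart $X_0\neq0$. Every element of $(I_\Gamma)_d$ dehomogenizes to an element of $\mathfrak a$, and so it kills $f$. It follows that $I_\Gamma\subset\Ann(f)$.

The length of $\Gamma$ is the dimension of the space of functionals $\varphi(\alpha\,\cdot)$ with $\alpha\in P$. The elements $\alpha$ of degree at most one contribute at most $m+1=h_1$. For $\alpha\in P_j$ the functional depends only on $\alpha(f)$, so each degree $2\leq j\leq d-2$ contributes at most $h_j$. The functionals coming from degrees $j\geq d-1$ vanish on all monomials of degree at least two, so together they contribute at most $m+1=h_{d-1}$. This proves the first inequality. The second follows from \eqref{eq:standard}.
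\end{proof}

\section{A family of forms with vanishing higher Hessians and large cactus rank}

Gondim's condition asks for a large subspace $Z\subset A_j$ such that $A_1Z$ is small. We measure this by two numbers.

\begin{defin}
For a subspace $Z\subset A_j$ we set
$$a(Z)=\dim A_j/Z\qquad\text{and}\qquad b(Z)=\dim A_{j+1}/A_1Z.$$
\end{defin}

The next proof combines the dimension count of \cite[Lemma 3.6]{Go} with the device of cutting an apolar scheme by a general form, as in \cite{RS}.

\begin{prop}\label{prop:key}
For any subspaces $Z_j\subset A_j$, $1\leq j\leq d-2$, we have
$$\crk(f)\geq h_1+\sum_{j=1}^{d-2}\bigl(b(Z_j)-a(Z_j)\bigr).$$
\end{prop}

\begin{proof}
Let $\Gamma$ be apolar to $f$, and let $L\in Q_1$ vanish at no point of $\Gamma$. Since $L$ is a nonzerodivisor on $Q/I_\Gamma$, the length of $\Gamma$ equals $\dim Q/(I_\Gamma,L)$, which is at least $\dim A/LA$. The degrees $0$ and $1$ of $A/LA$ contribute at least $h_1$. For $j\geq1$ we have $\dim LA_j\leq\dim A_1Z_j+a(Z_j)$, so the degree $j+1$ contributes at least $b(Z_j)-a(Z_j)$.
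\end{proof}

\begin{ex}\rm
Perazzo's cubic $f=x_0u^2+x_1uv+x_2v^2$ has $h_1=h_2=5$. For $Z=\langle X_0,X_1,X_2\rangle$, the operators in $A_1Z$ send $f$ into $\langle u,v\rangle$. Hence $a(Z)=2$ and $b(Z)=3$, and we recover the bound $\crk(f)\geq6$ of \cite{BB}.
\end{ex}

We now construct forms for which $a(Z_j)$ is negligible and $b(Z_j)$ is nearly the border rank, for every $j$.

\begin{defin}
Let $d\geq3$, $n\geq2d$ and $s=\lfloor n/2d\rfloor$. Take one variable $x_I$ for each subset $I\subset[n]=\{1,\ldots,n\}$ with $|I|\geq s$. The partition form is
$$f_{n,d}=\sum x_{I_1}\cdots x_{I_d},$$
where the sum runs over the unordered partitions of $[n]$ into $d$ blocks $I_1,\ldots,I_d$, each with at least $s$ elements.
\end{defin}

Let $\Lambda=\K[t_1,\ldots,t_n]/(t_1^2,\ldots,t_n^2)$, with basis $t_I=\prod_{i\in I}t_i$, and let $\lambda:\Lambda\to\K$ extract the coefficient of $t_{[n]}$. Then
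$$f_{n,d}=\frac1{d!}\lambda(\xi^d),\qquad\text{where }\ \xi=\sum_{|I|\geq s}x_It_I .$$
From now on we write
$$N=2^n,\qquad \varepsilon=\exp\left(-\frac{n}{32d^2}\right).$$

\begin{lema}\label{lema:border}
$\br(f_{n,d})\leq N$.
\end{lema}

\begin{proof}
We use the inclusion-exclusion formula familiar from subset convolution (see \cite{BHKK}). For a parameter $z$, expand
$$\sum_{E\subset[n]}(-1)^{n-|E|}\Bigl(\sum_{I\subset E,\ |I|\geq s}z^{|I|}x_I\Bigr)^d .$$
Only the products $x_{I_1}\cdots x_{I_d}$ with $I_1\cup\cdots\cup I_d=[n]$ survive. Such a product carries the factor $z^{|I_1|+\cdots+|I_d|}$. The exponent is at least $n$, with equality exactly for partitions. So the sum equals $d!\,z^nf_{n,d}+O(z^{n+1})$. Now divide by $d!\,z^n$ and let $z\to0$.
\end{proof}

\begin{prop}\label{prop:blocks}
Let $f=f_{n,d}$. For $1\leq j\leq d-1$ we have $(1-2\varepsilon)N\leq h_j\leq N$, and there are subspaces $Z_j\subset A_j$ with the following properties.
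\begin{enumerate}
\item[(i)] $a(Z_j)\leq\varepsilon N$.
\item[(ii)] $b(Z_j)\geq(1-2\varepsilon)N$ if $j\leq d-2$.
\item[(iii)] If $1\leq k<d/2$, then $\Hess^k_f$ vanishes on $Z_k\times Z_k$. In particular $\hess^k_f=0$ when $\varepsilon<1/4$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta:Q\to\Lambda$ be the homomorphism given by $X_I\mapsto t_I$. For $1\leq j\leq d-1$ the space $\theta(Q_j)$ is spanned by the $t_I$ with $|I|\geq js$, and
$$\alpha(f)=\frac{1}{(d-j)!}\lambda\bigl(\theta(\alpha)\xi^{d-j}\bigr)\qquad\text{for }\alpha\in Q_j.$$
If $\theta(\alpha)=t_I$, this is the sum of the monomials given by the partitions of $[n]\setminus I$ into $d-j$ blocks with at least $s$ elements each. It is nonzero exactly when $|I|\leq n-(d-j)s$, and different sets $I$ give disjoint sets of monomials. Therefore $A_j$ has the basis
\begin{equation}\label{eq:basis}
\{\,t_I\mid js\leq|I|\leq n-(d-j)s\,\}.
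\end{equation}
Products are computed in $\Lambda$, and terms beyond the upper limit in \eqref{eq:basis} are discarded.

Call a subset $I$ \emph{small} if $|I|\leq(n-s)/2$, \emph{large} if $|I|\geq(n+s)/2$, and \emph{central} otherwise. By Hoeffding's inequality and $s\geq n/4d$, there are at most $Ne^{-s^2/2n}\leq\varepsilon N$ small sets. The same holds for the large sets, so at least $(1-2\varepsilon)N$ sets are central. Since $(d-1)s\leq n/2-s$, every central set occurs in \eqref{eq:basis} for every $1\leq j\leq d-1$. This gives the bounds on $h_j$.

Let $Z_j$ be spanned by the elements $t_I$ of \eqref{eq:basis} with $I$ not small. Then (i) is clear. Multiplication by a variable adds at least $s$ elements to $I$. So $A_1Z_j$ is spanned by elements $t_I$ with $I$ large, which gives (ii).

Finally, if $I$ and $I'$ are disjoint and not small, then fewer than $s$ elements of $[n]$ lie outside $I\cup I'$. For $2k<d$ this means that $t_It_{I'}=0$ in $A_{2k}$. Hence $\Hess_f^k$ vanishes on $Z_k\times Z_k$, and its rank is at most $2\varepsilon N$. This is less than $h_k$ when $\varepsilon<1/4$.
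\end{proof}

\begin{rmk}\rm
Each monomial of $f_{n,d}$ contains at most one variable $x_I$ with $I$ not small. So for large $n$ our form has the Perazzo shape $\sum x_Ig_I(u)+g(u)$ considered in \cite{Go}, where $u$ denotes the variables indexed by the small sets.
\end{rmk}

\begin{thm}\label{thm:cactus}
Let $d\geq3$. Every form of degree $d$ satisfies $\crk(f)\leq(d-1)\br(f)$, while
$$\br(f_{n,d})\leq2^n\qquad\text{and}\qquad\crk(f_{n,d})\geq(d-1)(1-3\varepsilon)2^n .$$
Consequently, the supremum of $\crk(f)/\br(f)$ over the forms of degree $d$ is $d-1$.
\end{thm}

\begin{proof}
The upper bounds are Proposition \ref{prop:upper} and Lemma \ref{lema:border}. By Propositions \ref{prop:key} and \ref{prop:blocks},
$$\crk(f_{n,d})\geq(1-2\varepsilon)N+(d-2)(1-3\varepsilon)N\geq(d-1)(1-3\varepsilon)N.$$
For fixed $d$ we have $\varepsilon\to0$ as $n\to\infty$.
\end{proof}

\begin{cor}
There is a constant $c>0$ such that, for all large $r=2^n$, some form satisfies $\br(f)\leq r$ and $\sr(f)\geq\crk(f)\geq c\,r\sqrt{\ln r}$.
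\end{cor}

\begin{proof}
Take $d=\lfloor\sqrt n/8\rfloor$ in Theorem \ref{thm:cactus}. Then $\varepsilon\leq e^{-2}$, so $1-3\varepsilon>1/2$.
\end{proof}

\section{Forms that do not satisfy a linear bound on the Waring rank}

Proposition \ref{prop:key} can never give more than $\dim A$, which is at most $(d-1)\br(f)+2$. To go further we use the fact that a Waring decomposition is reduced.

Let $f$ be any nonzero form of degree $d$, and fix a shortest decomposition
$$f=\sum_{p\in\Gamma}\ell_p^d .$$
The linear forms $\ell_p$ are nonzero and pairwise not proportional. Let $\K^\Gamma$ be the algebra of functions on $\Gamma$, and let $e_B$ denote the characteristic function of a subset $B$. For $Y\subset\Gamma$ we identify $\K^Y$ with the space of functions that vanish outside $Y$. For subspaces $U,V\subset\K^\Gamma$, we write $UV$ for the span of the products, and $U|_Y$ for the restriction of $U$ to $Y$.

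For $\alpha\in Q_j$, let $\hat\alpha(p)$ be the value of the polynomial $\alpha$ at the coefficient vector of $\ell_p$. We put
$$S_j=\{\hat\alpha\mid\alpha\in Q_j\}\subset\K^\Gamma,$$
so that $S_iS_j=S_{i+j}$. For $j\leq d$ and $\alpha\in Q_j$ we have
$$\alpha(f)=\frac{d!}{(d-j)!}\sum_p\hat\alpha(p)\ell_p^{d-j}.$$
Hence $\hat\alpha\mapsto\alpha$ defines surjections $\pi_j:S_j\to A_j$, which are compatible with products. Moreover,
\begin{equation}\label{eq:orth}
\sum_{p\in\Gamma}z(p)v(p)=0\qquad\text{for all }z\in\ker\pi_j\text{ and }v\in S_{d-j}.
\end{equation}

Fix $L\in S_1$ without zeros. The space $L^{-1}S_1$ contains $1$ and separates points, so it generates the algebra $\K^\Gamma$. If $\dim S_1W=\dim W$, then $S_1W=LW$, so $W$ is stable under $L^{-1}S_1$. This proves:
\begin{equation}\label{eq:stall}
\text{if }\dim S_1W=\dim W,\text{ then }W=\K^Y\text{ for some }Y\subset\Gamma.
\end{equation}

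We first show that a subspace of $\ker\pi_j$ has a large support.

\begin{lema}\label{lema:support}
Let $1\leq j\leq d/2$ and $q=\lfloor d/j\rfloor-1$. Every subspace $Z\subset\ker\pi_j$ satisfies
$$|\supp Z|\geq\frac{qj}{j+1}\dim Z .$$
\end{lema}

\begin{proof}
We may assume $Z\neq0$. Let $Y=\supp Z$, and choose $z\in Z$ with support $Y$. By \eqref{eq:orth}, the space $S_{d-j}|_Y$ contains no $e_p$. Since $qj\leq d-j$, multiplication by a power of $L$ shows that $U=S_{qj}|_Y$ contains no $e_p$ either.

Let $B$ be a block of the stabilizer of $U$ (see the Appendix), and put $m_B=\dim S_j|_B$. Since $e_BU\subset U$, we have $S_{qj}|_B\neq\K^B$. Therefore $S_i|_B\neq\K^B$ for all $i\leq qj$. By \eqref{eq:stall}, the dimension of $S_i|_B$ increases strictly in this range, so $m_B\geq j+1$.

The stabilizer of $S_{qj}|_B$ consists of the constants. A function that stabilizes $S_i|_B$, with $i\leq qj$, also stabilizes $S_{qj}|_B$, so it is constant too. Kneser's Theorem now gives
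$$\dim S_{(i+1)j}|_B\geq\dim S_{ij}|_B+m_B-1\qquad\text{for }1\leq i<q.$$
Hence
$$|B|\geq\dim S_{qj}|_B\geq q(m_B-1)\geq\frac{qj}{j+1}m_B .$$
We conclude by summing over the blocks, since $\sum_Bm_B\geq\dim S_j|_Y\geq\dim Z$.
\end{proof}

The next lemma says that a subspace of $S_j$ grows under multiplication by $S_1$, except for a part with small support.

\begin{lema}\label{lema:atom}
Let $j\geq1$, let $Z\subset S_j$ be a subspace, and put $\Delta=\dim S_1Z-\dim Z$. For each $0<\beta<1$ there is a subset $Y\subset\Gamma$ such that
$$|Y|\leq\dim Z+\frac{\Delta}{1-\beta}\qquad\text{and}\qquad\dim Z\leq\dim(Z\cap\K^Y)+(j+1)\beta^{-j}\Delta .$$
\end{lema}

\begin{proof}
{\bf Step 1: a minimal pair.} By a \emph{pair} we mean $P=(W,W')$, where $W,W'\subset\K^\Gamma$ are subspaces with $S_1W\subset W'$. We set
$$\psi(P)=\dim W'-\beta\dim W .$$
For $c\in\K^\Gamma$ let $(W:c)=\{v\in\K^\Gamma\mid cv\in W\}$. If $P$ and $\tilde P$ are pairs, then so are $(P:c)$, $P\cap\tilde P$ and $P+c\tilde P$, each formed componentwise. Multiplication by $c$ maps $\tilde W$ onto $(W+c\tilde W)/W$ with kernel $\tilde W\cap(W:c)$, and likewise for the second components. Therefore
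$$\psi\bigl(\tilde P\cap(P:c)\bigr)+\psi(P+c\tilde P)=\psi(P)+\psi(\tilde P).$$

Among the pairs whose first component contains $Z$, choose $P=(W,W')$ with $\psi(P)$ minimal and, subject to this, with $\dim W$ minimal. The first component of $P+c\tilde P$ also contains $Z$, so $\psi(P+c\tilde P)\geq\psi(P)$. Thus
\begin{equation}\label{eq:sub}
\psi\bigl(\tilde P\cap(P:c)\bigr)\leq\psi(\tilde P)\qquad\text{for every pair }\tilde P\text{ and every }c\in\K^\Gamma .
\end{equation}
The minimality of $\psi(P)$ also gives $W'=S_1W$ and $W=\{v\mid S_1v\subset W'\}$.

Put $\delta=\dim W'-\dim W\geq0$. Comparing $P$ with $(Z,S_1Z)$, we get
$$\delta+(1-\beta)\dim W\leq\Delta+(1-\beta)\dim Z.$$
Hence
\begin{equation}\label{eq:size}
\delta\leq\Delta\qquad\text{and}\qquad\dim W\leq\dim Z+\frac{\Delta}{1-\beta}.
\end{equation}

{\bf Step 2: shrinking $W$.} For $i\geq0$ let $W_i=\{v\mid S_iv\subset W'\}$ and $w_i=\dim W_i$. Thus $W_0=W'$ and $W_1=W$. The pair $(W_{i+1},W_i)$ is obtained from $(P:L^i)$ by intersecting successively with the pairs $(P:c)$, where $c$ runs over a basis of $S_i$. Since $L$ is invertible, $\psi((P:L^i))=\psi(P)$. So \eqref{eq:sub} gives $w_i-\beta w_{i+1}\leq w_0-\beta w_1$, that is,
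$$\beta(w_1-w_{i+1})\leq\delta+(w_1-w_i).$$
By induction on $i$,
\begin{equation}\label{eq:shrink}
\dim W-w_{j+1}\leq\delta(\beta^{-1}+\cdots+\beta^{-j}).
\end{equation}

{\bf Step 3: the space $W_{j+1}$ stabilizes $W$.} Let $c\in W_{j+1}$. Then $cS_j\subset W$, and in particular $cZ\subset W$. So the first component of $P\cap(P:c)$ contains $Z$. By \eqref{eq:sub} this pair also minimizes $\psi$. The minimality of $\dim W$ forces $W\cap(W:c)=W$, which means $c\in\St(W)$.

{\bf Step 4: counting blocks.} Let $Y=\{p\mid e_p\in W\}$, and let $B$ run over the blocks of $\St(W)$. Then $W=\bigoplus e_BW$ and $W'=\bigoplus S_1e_BW$. So the nonnegative integers
$$\delta_B=\dim S_1e_BW-\dim e_BW$$
add up to $\delta$. Suppose that $e_BW\neq0$ and $\delta_B=0$. By \eqref{eq:stall}, $e_BW$ contains some $e_p$ with $p\in B$. Then $e_p\in\St(W)$, so $B=\{p\}$ and $p\in Y$. It follows that at most $|Y|+\delta$ blocks satisfy $e_BW\neq0$.

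By Step 3, each $c\in W_{j+1}$ is constant on the blocks. It vanishes on the blocks with $e_BW=0$, because $cL^j\in W$. Hence $w_{j+1}\leq|Y|+\delta$. Together with \eqref{eq:shrink} and \eqref{eq:size}, this gives
$$\dim W/\K^Y\leq\delta(1+\beta^{-1}+\cdots+\beta^{-j})\leq(j+1)\beta^{-j}\Delta .$$
The space $Z/(Z\cap\K^Y)$ embeds in $W/\K^Y$, which proves the second inequality of the lemma. The first follows from $|Y|\leq\dim W$ and \eqref{eq:size}.
\end{proof}

\begin{prop}\label{prop:growth}
Let $1\leq j\leq d/36$ and $\gamma=\sqrt{j/d}$. Every subspace $Z\subset S_j$ satisfies
$$\dim S_1Z\geq\Bigl(1+\frac{1-6\gamma}{j+1}\Bigr)\dim Z-\frac{h_j}{j+1}.$$
\end{prop}

\begin{proof}
Apply Lemma \ref{lema:atom} with $\beta=1-\gamma/j$. Then $\beta^j\geq1-\gamma$ and $|Y|\leq\dim Z+j\Delta/\gamma$.

The space $Z'=Z\cap\K^Y\cap\ker\pi_j$ has codimension at most $h_j$ in $Z\cap\K^Y$. In Lemma \ref{lema:support} we have $q\geq d/2j$, so $qj/(j+1)\geq1/(4\gamma^2)$. Thus
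$$\dim Z'\leq4\gamma^2|Y|\leq4\gamma^2\dim Z+4\gamma j\Delta .$$
Substituting this in Lemma \ref{lema:atom}, and using $\gamma\leq1/6$, we obtain
$$(1-4\gamma^2)\dim Z-h_j\leq\Bigl(4\gamma+\frac1{1-\gamma}\Bigr)(j+1)\Delta\leq\frac{(j+1)\Delta}{1-5\gamma}.$$
Since $(1-5\gamma)(1-4\gamma^2)\geq1-6\gamma$, we get $(j+1)\Delta\geq(1-6\gamma)\dim Z-h_j$, as required.
\end{proof}

We can now prove the analogue of Proposition \ref{prop:key} for the Waring rank.

\begin{thm}\label{thm:waring}
Let $f$ be a nonzero form of degree $d$, and let $h=\max_jh_j$. Let $J$ be an integer with $1\leq J\leq d/169$. For $1\leq j<J$, let $Z_j\subset A_j$ be a subspace with $g_j=b(Z_j)-2a(Z_j)\geq0$. Then
$$\rk(f)\geq d\left(\Bigl(1-13\sqrt{J/d}\Bigr)\sum_{j=1}^{J-1}\frac{g_j}{j+2}-h\right).$$
\end{thm}

\begin{proof}
Write $H_j=\dim S_j$, $\gamma_j=\sqrt{j/d}$ and $G=\sum_{j=1}^{J-1}g_j/(j+2)$. For $1\leq j<J$, the space $Z=\pi_j^{-1}(Z_j)$ has dimension $H_j-a(Z_j)$. Since $\pi_{j+1}(S_1Z)=A_1Z_j$, we have $\dim S_1Z\leq H_{j+1}-b(Z_j)$. The coefficient of $\dim Z$ in Proposition \ref{prop:growth} is at most $2$, so
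$$H_{j+1}\geq\frac{j+2-6\gamma_j}{j+1}H_j+g_j-\frac h{j+1}.$$
In terms of $y_j=H_j/(j+1)$ this reads
$$y_{j+1}\geq\Bigl(1-\frac{6\gamma_j}{j+2}\Bigr)y_j+\frac{g_j}{j+2}-\frac{h}{(j+1)(j+2)} .$$
We have
$$\sum_{j=1}^{J-1}\frac{6\gamma_j}{j+2}\leq\frac6{\sqrt d}\sum_{j=1}^{J-1}\frac1{\sqrt j}\leq12\gamma_J .$$
So every product of distinct factors $1-6\gamma_j/(j+2)$ lies between $1-12\gamma_J$ and $1$. Iterating the recursion from $y_1\geq0$, we obtain
$$y_J\geq(1-12\gamma_J)G-\frac h2 .$$

Finally we apply Lemma \ref{lema:support} to $\ker\pi_J$, whose dimension is at least $H_J-h$. Here $qJ\geq d-2J$, so
$$|\Gamma|\geq(d-2J)\frac{\dim\ker\pi_J}{J+1}\geq(d-2J)\Bigl(y_J-\frac h2\Bigr)\geq d(1-2\gamma_J^2)(1-12\gamma_J)G-dh .$$
Since $\gamma_J\leq1/13$, we have $(1-2\gamma_J^2)(1-12\gamma_J)\geq1-13\gamma_J$, and the theorem follows.
\end{proof}

\begin{thm}\label{thm:main}
For all $d\geq3$ and $n\geq32d^2\ln d$, we have $\br(f_{n,d})\leq2^n$ and
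$$\rk(f_{n,d})\geq d\,(\ln d-2\ln\ln d-16)\,2^n .$$
In particular, \eqref{eq:linear} holds for no constant $C$.
\end{thm}

\begin{proof}
The first inequality is Lemma \ref{lema:border}. The second is trivial when $\ln d<13$, so we assume $\ln d\geq13$.

The hypothesis on $n$ gives $\varepsilon\leq1/d$. By Proposition \ref{prop:blocks} we have $h\leq N$, and the subspaces $Z_j$ constructed there satisfy $g_j\geq(1-4/d)N$. Take $J=\lfloor d/(\ln d)^2\rfloor$. Then $1\leq J\leq d/169$ and $\sqrt{J/d}\leq1/\ln d$. Moreover,
$$\sum_{j=1}^{J-1}\frac1{j+2}\geq\ln\frac{J+2}{3}\geq M,\qquad\text{where }M=\ln d-2\ln\ln d-\ln3 .$$
Since $0<M<\ln d$, Theorem \ref{thm:waring} yields
$$\frac{\rk(f_{n,d})}{dN}\geq\Bigl(1-\frac{13}{\ln d}\Bigr)\Bigl(1-\frac4d\Bigr)M-1\geq M-14-\frac{4\ln d}{d}.$$
The last expression exceeds $\ln d-2\ln\ln d-16$.
\end{proof}

The same lower bound holds for forms that are not wild. Take a variable $x_I$ for every subset $I\subset[n]$, and put
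$$F_{n,d}=\frac1{d!}\lambda\Bigl(\bigl(\textstyle\sum_{I\subset[n]}x_It_I\bigr)^d\Bigr).$$
Up to a scalar, this is the $n$th Kronecker power of $x^{d-1}y$ considered in \cite{Zu}.

\begin{cor}\label{cor:W}
For $d\geq3$ and $n\geq32d^2\ln d$, the form $F=F_{n,d}$ has $r=2^n$ essential variables and satisfies
$$\br(F)=\sr(F)=r,\qquad\rk(F)\geq d\,(\ln d-2\ln\ln d-16)\,r .$$
If $d$ is the largest integer allowed by $n$, then $\rk(F)\geq(\tfrac12-o(1))\,d\,r\ln\ln r$ as $n\to\infty$.
\end{cor}

\begin{proof}
The first partial derivatives of $F$ are nonzero and involve disjoint sets of monomials, so $h_1=r$. The kernel of the map $Q\to\Lambda[z]$ given by $X_I\mapsto t_Iz$ is contained in $\Ann(F)$. It is the ideal of a subscheme isomorphic to $\operatorname{Spec}\Lambda$, which is smoothed by the grids $\{0,c\}^n$ as $c\to0$. So $\sr(F)\leq r$, and \eqref{eq:standard} gives $\br(F)=\sr(F)=r$.

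Setting $x_I=0$ for $|I|<s$ turns $F$ into $f_{n,d}$, and this cannot increase the Waring rank. Hence Theorem \ref{thm:main} applies. For the last claim, note that $\ln d=(\frac12-o(1))\ln n$.
\end{proof}

\begin{rmk}\rm
By Corollary \ref{cor:W}, in any bound of the shape $\rk(f)\leq d\cdot\phi(\br(f))$, such as those of \cite{DGIJL,Sh}, the function $\phi(r)/r$ must be unbounded. We have not optimized the constant $16$, and Theorem \ref{thm:main} improves on the ratio $d$ only when $d$ is very large. Our method does not decide whether $\rk(f)/\br(f)$ is bounded for fixed $d$. Nor does it decide Forbes's conjecture that debordering is possible with a polynomial loss (see \cite{Sh}).
\end{rmk}

\section*{Appendix: Products of spaces of functions, an overview}

Let $Y$ be a finite set and let $W\subset\K^Y$ be a subspace. Its stabilizer
$$\St(W)=\{c\in\K^Y\mid cW\subset W\}$$
is a subalgebra containing $1$. It is therefore spanned by the characteristic functions $e_B$ of the members of a partition of $Y$, which we call its blocks. We have $W=\bigoplus_Be_BW$. The stabilizer of $W|_B$ in $\K^B$ consists of the constants, because its elements, extended by zero, stabilize $W$.

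The following result of Mirandola and Z\'emor is the only theorem from additive combinatorics that we use without proof.

\begin{kneser}[{\cite[Theorem 3.3]{MZ}}]
For nonzero subspaces $U,V\subset\K^Y$,
$$\dim UV\geq\dim U+\dim V-\dim\St(UV).$$
\end{kneser}

Proposition \ref{prop:growth} is modelled on an inequality of Lev (\cite{Le}, see also \cite{GMR}): for a nonempty finite set $T$ of integers, the sequence $(|jT|-1)/j$ is nondecreasing. The proofs of that inequality use the order of the integers, which has no counterpart in $\K^\Gamma$. In Lemma \ref{lema:atom} we replace it by the choice of an extremal pair. The propagation of minimality in Steps 1 and 2 adapts Petridis's proof of Pl\"unnecke's inequality (\cite{Pe}). The passage from a smallest minimizer to a stabilizer in Step 3 adapts Hamidoune's method of atoms (\cite{Ha}).

\begin{thebibliography}{DGIJL}

\bibitem[BaB]{BaB} E. Ballico, A. Bernardi, {\it Curvilinear schemes and maximum rank of forms}, Matematiche (Catania) 72 (2017), 137--144.

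\bibitem[BR]{BR} A. Bernardi, K. Ranestad, {\it On the cactus rank of cubic forms}, J. Symbolic Comput. 50 (2013), 291--297.

\bibitem[BHKK]{BHKK} A. Bj\"orklund, T. Husfeldt, P. Kaski, M. Koivisto, {\it Fourier meets M\"obius: fast subset convolution}, STOC 2007, 67--74.

\bibitem[BB]{BB} W. Buczy\'nska, J. Buczy\'nski, {\it On differences between the border rank and the smoothable rank of a polynomial}, Glasg. Math. J. 57 (2015), 401--413.

\bibitem[DG]{DG} T. Dias, R. Gondim, {\it Waring problems and the Lefschetz properties}, arXiv:2006.10865.

\bibitem[DGIJL]{DGIJL} P. Dutta, F. Gesmundo, C. Ikenmeyer, G. Jindal, V. Lysikov, {\it Fixed-parameter debordering of Waring rank}, STACS 2024, LIPIcs 289, 30:1--30:15.

\bibitem[DL]{DL} P. Dutta, V. Lysikov, {\it Recent advances in debordering methods}, arXiv:2510.13049.

\bibitem[Go]{Go} R. Gondim, {\it On higher Hessians and the Lefschetz properties}, J. Algebra 489 (2017), 241--263. We follow the numbering of the arXiv version.

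\bibitem[G+]{EP} B. Guo et al., {\it EPOCH: Reliable discovery through evidence-governed search}, arXiv:2610.06986.

\bibitem[GMR]{GMR} K. Gyarmati, M. Matolcsi, I. Z. Ruzsa, {\it A superadditivity and submultiplicativity property for cardinalities of sumsets}, Combinatorica 30 (2010), 163--174.

\bibitem[Ha]{Ha} Y. O. Hamidoune, {\it An isoperimetric method in additive theory}, J. Algebra 179 (1996), 622--630.

\bibitem[HMV]{HMV} H. Huang, M. Micha\l ek, E. Ventura, {\it Vanishing Hessian, wild forms and their border VSP}, Math. Ann. 378 (2020), 1505--1532.

\bibitem[IK]{IK} A. Iarrobino, V. Kanev, {\it Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[Le]{Le} V. F. Lev, {\it Structure theorem for multiple addition and the Frobenius problem}, J. Number Theory 58 (1996), 79--88.

\bibitem[MW]{MW} T. Maeno, J. Watanabe, {\it Lefschetz elements of Artinian Gorenstein algebras and Hessians of homogeneous polynomials}, Illinois J. Math. 53 (2009), 591--603.

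\bibitem[MZ]{MZ} D. Mirandola, G. Z\'emor, {\it Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory 61 (2015), 4928--4937; arXiv:1501.06419.

\bibitem[Pe]{Pe} G. Petridis, {\it New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica 32 (2012), 721--733.

\bibitem[RS]{RS} K. Ranestad, F.-O. Schreyer, {\it On the rank of a symmetric form}, J. Algebra 346 (2011), 340--342.

\bibitem[Sh]{Sh} A. Shpilka, {\it Improved debordering of Waring rank}, arXiv:2502.03150.

\bibitem[Zu]{Zu} J. Zuiddam, {\it A note on the gap between rank and border rank}, Linear Algebra Appl. 525 (2017), 33--44.

\end{thebibliography}

\end{document}
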